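# FINITE SUPERPARTICLES AND THE LIMIT OF OFF-SHELL SUPERSYMMETRY

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines what must be infinite in a covariant quantization of the $\mathcal N=1$, $D=10$ superparticle. The number of world-line fields need not be. We give a super-Poincaré covariant model with unconstrained coordinates, three irreducible first-class constraints and three ghosts. Up to the zero modes of two $U(1)$ ghosts, its BRST cohomology at all ghost numbers and momenta is that of linearized super-Yang-Mills theory. The number of space-time fields must be infinite as soon as there is a BRST inner product. We prove that an action for $n$ vector multiplets with finitely many fields has at most $8+\rho(n)$ off-shell supersymmetries, where $\rho$ is the Hurwitz-Radon function. Lorentz covariance is not assumed, the auxiliary and gauge fields are arbitrary, and the bound, capped at sixteen, is attained for every $n$ by a light-cone action. In particular, no finite set of auxiliary fields closes more than nine supersymmetries of one vector multiplet. With Lorentz covariance, sixteen are impossible for every $n$.

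## 1. *Introduction.*

A covariant description of a gauge system uses more variables than there are physical degrees of freedom, and ghosts are introduced to cancel the excess. When the constraints are reducible the ghosts need ghosts of their own, and the sequence may never end. The standard example is the ten-dimensional superparticle [1], whose spectrum is that of super-Yang-Mills theory (SYM).

Vázquez-Bello [2] presented superparticles in superspaces extended by a spinor or vector coordinate, and reported that a light-cone analysis gives the SYM spectrum. Their constraints are infinitely reducible, and it was stated there that further modifications would also need infinitely many ghosts. The ghost number zero sector can be extracted from a truncated system [3], but the full system remains infinite. Berkovits [4] later obtained the complete cohomology with finitely many ghosts, which obey the nonlinear pure spinor constraint. Removing this constraint has led to a new infinite tower [5], to an additional grading condition on the states [6], or to a loss of manifest covariance [7].

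A second infinity appears in space-time. A BRST operator $\Omega$ and an inner product define a field theory $\langle\Psi,\Omega\Psi\rangle$ whose supersymmetry closes off shell, so one meets the auxiliary field problem. The counting argument of Siegel and Roček [8], extended by Rivelles and Taylor [9], assumes Lorentz covariance and paired auxiliary fermions. For $n$ multiplets, its basic form requires $16n+32j$ to be a multiple of $128$ for some integer $j$, which leaves even $n$ open. Giving up covariance of the supercharges, Berkovits closed nine supersymmetries with seven auxiliary scalars [10,11]. Nine is known to be maximal within such constructions [10], as was recently rederived by Hulík and Grassi [12]. Those proofs fix the on-shell transformations and admit only algebraic bosonic auxiliary fields.

Our purpose is to separate the two infinities. We prove three statements, whose terms are made precise below.

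**(A)** *There is a covariant superparticle, with finitely many unconstrained coordinates and three ghosts, whose relative BRST cohomology is exactly that of the Batalin-Vilkovisky (BV) complex of linearized SYM.*

**(B)** *A finite action for $n\geq1$ vector multiplets has at most $\min(16,\,8+\rho(n))$ off-shell supersymmetries, and this number is attained.*

**(C)** *No Lorentz covariant finite action for $n\geq1$ vector multiplets has sixteen off-shell supersymmetries.*

Statements (B) and (C) come from following the signature of the kinetic operator across the light cone. They occupy sections 2 to 6. The model (A) is constructed in section 7, which is independent of them.

## 2. *Quadratic Actions and their Signature.*

We use the metric $(+,-,\dots,-)$ and write $E=p_0$. The $16\times16$ matrices $\gamma^m_{\alpha\beta}$ are real and symmetric, with $\gamma^0=1$, and they alternate with $\gamma^{m\,\alpha\beta}$ in products. Thus $\not p=p_m\gamma^m$ has eigenvalues $E\pm|\vec p\,|$, eight times each.

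Consider finitely many real commuting fields $\varphi$ and real anticommuting fields $\psi$, with action

$$S=\tfrac12\int d^{10}x\,\big[\varphi^TD_B(\partial)\varphi+i\psi^TD_F(\partial)\psi\big].\tag{2.1}$$

Here $D_B(-\partial)^T=D_B(\partial)$ and $D_F(-\partial)^T=-D_F(\partial)$. The entries are rational functions with real coefficients, so local actions of any order and light-cone actions are both included. For real $p$ the matrices

$$K_B(p)=D_B(ip),\qquad K_F(p)=iD_F(ip)\tag{2.2}$$

are Hermitian. We fix one null momentum $\ell$, with $E>0$, at which all matrices under consideration are regular.

Let $K$ be either matrix in (2.2). A *gauge vector* is a rational vector $R(p)$, regular at $\ell$, with $K(p)R(p)=0$ identically. Let $G$ be the span of the values $R(\ell)$. The physical states and their norm are

$$P=\ker K(\ell)/G,\qquad h(u,u')=u^\dagger\,\frac{\partial K}{\partial E}(\ell)\,u'.\tag{2.3}$$

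This is the usual conserved norm of plane waves. Differentiating $KR=0$ shows that $h$ vanishes between $\ker K(\ell)$ and $G$, so it is well defined on $P$.

We call (2.1) a *finite action* if $h$ is nondegenerate on $P_B$ and $P_F$. It *describes $n$ vector multiplets* if both spaces have dimension $8n$, with $h$ positive on $P_B$ and definite on $P_F$. Nothing is assumed about the spectrum away from $\ell$.

Write $\operatorname{sig}$ for the number of positive minus the number of negative eigenvalues. Consider the line

$$p(t)=\ell+t\,(1,0,\dots,0),$$

which is timelike for small $t>0$ and spacelike for small $t<0$. We claim that *for small $t>0$ the matrices $K(p(\pm t))$ have the generic rank of $K$, and*

$$\operatorname{sig}K(p(t))-\operatorname{sig}K(p(-t))=2\operatorname{sig}h.\tag{2.4}$$

This is the crossing formula for spectral flow [13], adapted to gauge systems.

To prove it, choose gauge vectors whose values at $\ell$ form a basis of $G$. Complete them by constant vectors, first to a basis of $\ker K(\ell)$ and then to a basis of the whole space. These vectors remain a basis near $\ell$. The gauge vectors drop out of $K(p)$, so the generic rank is at most the number of constant vectors. On the constant vectors,

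$$K(p(t))=\begin{pmatrix}t\,h+O(t^2)&O(t)\\ O(t)&C+O(t)\end{pmatrix},\tag{2.5}$$

where $C$ is invertible. Completing the square makes this matrix congruent to $(t\,h+O(t^2))\oplus(C+O(t))$. For small $t\neq0$ it is therefore invertible, with signature $\operatorname{sig}C+\operatorname{sign}(t)\operatorname{sig}h$. Both claims follow.

## 3. *The Scalar Particle and the Photon.*

For a scalar, $K_B=p^2$. The signature passes from $-1$ to $+1$, and (2.4) counts one physical state.

For a photon, the form $K_B$ is $-p^2\,\bar A\cdot A$ on the vectors orthogonal to $p$. At timelike momentum these nine directions are spacelike and the signature is $9$. At spacelike momentum one of them is timelike and the signature is $1-8=-7$. The difference $16$ counts eight states.

An auxiliary field shifts both signatures by the same amount. For example, the seven scalars of [10] turn $(9,-7)$ into $(16,0)$. We show next that the values $(16,0)$ are forced by nine off-shell supersymmetries, whatever the auxiliary fields may be.

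## 4. *Off-Shell Supersymmetry.*

Let $W$ be a real $k$-dimensional space of spinors $\epsilon$, and let $\xi$ be an anticommuting constant. Consider the transformations

$$\delta\varphi=i\xi\,\alpha_\epsilon(\partial)\psi,\qquad\delta\psi=\xi\,\beta_\epsilon(\partial)\varphi,\tag{4.1}$$

where $\alpha_\epsilon$ and $\beta_\epsilon$ are real rational matrices, linear in $\epsilon\in W$. Invariance of (2.1) is expressed by either of the equivalent identities

$$D_B\,\alpha_\epsilon=-\beta_\epsilon(-\partial)^TD_F,\qquad D_F\,\beta_\epsilon=\alpha_\epsilon(-\partial)^TD_B.\tag{4.2}$$

We say that there are $k$ *off-shell supersymmetries* if, in addition,

$$D_B\,(\alpha_\epsilon\beta_\epsilon-\epsilon\!\not\!\partial\,\epsilon)=0,\qquad D_F\,(\beta_\epsilon\alpha_\epsilon-\epsilon\!\not\!\partial\,\epsilon)=0\tag{4.3}$$

for all $\epsilon\in W$. This allows closure up to arbitrary gauge transformations. The sign of the translation is a convention, reversed by $(\alpha,D_F)\to(-\alpha,-D_F)$.

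In momentum space, put $K=K_B\oplus K_F$ and

$$Q_\epsilon(p)=\begin{pmatrix}0&-i\alpha_\epsilon(ip)\\ \beta_\epsilon(ip)&0\end{pmatrix}.$$

Equation (4.2) says that $KQ_\epsilon=Q_\epsilon^\dagger K$. Hence $Q_\epsilon$ acts on the quotient $V(p)=V_B\oplus V_F$ of the fields by $\ker K(p)$. On this quotient $K$ defines a nondegenerate Hermitian form, and

$$\langle Q_\epsilon u,u'\rangle=\langle u,Q_\epsilon u'\rangle,\qquad Q_\epsilon^2=\epsilon\!\not p\,\epsilon.\tag{4.4}$$

We need the Hurwitz-Radon theorem [14], a familiar tool in the study of world-line multiplets [15]. For $m=2^{4a+b}\times(\text{odd})$ with $0\le b\le3$, set $\rho(m)=8a+2^b$. The theorem states that the following are equivalent:

- $k\le\rho(m)$;
- there are $k-1$ anticommuting real $m\times m$ matrices of square $-1$;
- there are real $m\times m$ matrices $L_v$, linear in $v\in\mathbb R^k$, with $L_v^TL_v=|v|^2$.

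The first condition means that $m$ is divisible by a certain power of two, $d_k$. For $k=9,\dots,16$ these powers are $16,32,64,64,128,128,128,128$.

Let $N=\operatorname{sig}(h|_{P_B})$ be the number of physical bosons, counted with the sign of their norm. We shall prove that *a finite action with $k\geq9$ off-shell supersymmetries satisfies*

$$2N\equiv0\pmod{d_k}.\tag{4.5}$$

*Spacelike momentum.* Take $p=p(t)$ with small $t<0$. The matrix $\not p$ is positive on one eight-dimensional subspace and negative on another. Since $k\ge9$, the space $W$ meets both nontrivially. It therefore contains spinors $\epsilon_\pm$ with $\epsilon_\pm\!\not p\,\epsilon_\pm=\pm1$.

By (4.4), the corresponding operators $Q_\pm:V_B\to V_F$ are bijections, and $\langle Q_\pm u,Q_\pm u\rangle=\pm\langle u,u\rangle$. Thus $\operatorname{sig}K_F$ equals both $\operatorname{sig}K_B$ and $-\operatorname{sig}K_B$, and both signatures vanish. Equation (2.4) now gives

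$$\operatorname{sig}K_B(p(t))=2N\qquad\text{for small }t>0.\tag{4.6}$$

*Timelike momentum.* For $t>0$ the form $\epsilon\!\not p\,\epsilon$ is positive definite. Choose an orthonormal basis $\epsilon_1,\dots,\epsilon_k$ of $W$, and put $J_a=Q_{\epsilon_a}Q_{\epsilon_k}$ for $a<k$. By (4.4), these operators anticommute, square to $-1$, and preserve $V_B$ and its form.

The $J_a$ generate a finite group, so they also preserve some positive definite form on $V_B$. Diagonalizing one form with respect to the other gives an invariant splitting $V_B=V_+\oplus V_-$ into positive and negative subspaces. Regarded as a real space, $V_-$ has dimension $2\dim_{\mathbb C}V_-$ and carries the $J_a$. Therefore

$$2\dim_{\mathbb C}V_-\equiv0\pmod{d_k}.\tag{4.7}$$

*Real exponentials.* By section 2, $r=\dim_{\mathbb C}V_B$ is the generic rank of $D_B$. Equations (4.2) and (4.3) are identities between rational functions, so we may replace $\partial$ by a real future timelike vector $q$. Such vectors form an open set. We can therefore choose $q$ so that all the matrices are regular at $\pm q$ and $D_B(q)$ has rank $r$.

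By (4.2), $\alpha_\epsilon(q)$ and $\beta_\epsilon(q)$ pass to the quotients by $\ker D_B(q)$ and $\ker D_F(q)$. These are now real spaces, and the bosonic one has dimension $r$. Take a basis of $W$ that is orthonormal for $\epsilon\!\not q\,\epsilon$. By (4.3), the real operators $\alpha_{\epsilon_a}\beta_{\epsilon_k}$, $a<k$, anticommute and square to $-1$ on the bosonic quotient. Hence

$$r\equiv0\pmod{d_k}.\tag{4.8}$$

Since $2N=r-2\dim_{\mathbb C}V_-$ by (4.6), equations (4.7) and (4.8) prove (4.5).

For $n$ vector multiplets $N=8n$, so $k\le\rho(16n)=8+\rho(n)$. This is the upper bound in (B):

| $n$ | odd | $2 \bmod 4$ | $4 \bmod 8$ | $0 \bmod 8$ |
|---|---|---|---|---|
| largest $k$ | 9 | 10 | 12 | 16 |

The bound nine also holds for interacting SYM with any compact simple gauge group. Suppose that finitely many auxiliary fields have been added, that the supersymmetries commute with constant gauge transformations, and that they preserve the vacuum in which all fields vanish. Linearization about this vacuum gives (4.2) and (4.3). The adjoint representation is absolutely irreducible. By Schur's lemma, all the matrices therefore restrict to its multiplicity space, where they describe one vector multiplet. Hence $k\le9$.

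The proof is unchanged under dimensional reduction, so it covers $\mathcal N=4$ SYM in four dimensions without central charges. It also applies to algebras with 32 supercharges, where the spacelike step requires $k\geq17$. Maximal supergravity has $N=128$, so a finite action for it has at most $\rho(256)=17$ off-shell supersymmetries. In both cases the limit is the "one half plus one" discussed in [16].

As a check, $\mathcal N=1$, $D=10$ supergravity has $N=64$ and satisfies (4.5) with $k=16$. A finite linearized off-shell action for it is indeed known [17].

## 5. *Covariant Superparticles.*

When $n$ is a multiple of eight, (4.5) permits sixteen supersymmetries. We now show that invariance under a single rotation excludes them.

Let $g\in Spin(8)$ be the rotation by $\pi/2$ in each of four orthogonal planes transverse to $\ell$. It fixes the line $p(t)$. On a spinor of weight $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$ it acts by $e^{i\pi s/2}$, where $s$ is the sum of the entries. On one of the two half-spin representations $s$ takes the values $2$, $0$ (six times) and $-2$. We orient the planes so that this representation is $\ker\not\ell$. Then $g$ acts on $\ker\not\ell$ with six eigenvalues $+1$ and two eigenvalues $-1$.

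Suppose that a finite action for $n$ vector multiplets has sixteen off-shell supersymmetries and is covariant under $g$. This means that $g$ acts on the fields by a constant matrix of finite order which preserves the action, that $gQ_\epsilon g^{-1}=Q_{g\epsilon}$ on $V(p(t))$, and that the physical fermions transform as $n$ gauginos. Thus $P_F$ consists of $n$ copies of $\ker\not\ell$.

Choose real unit spinors $\epsilon_1,\epsilon_2\in\ker\not\ell$ with $g\epsilon_1=\epsilon_1$ and $g\epsilon_2=-\epsilon_2$. Both satisfy $\epsilon\!\not p(t)\,\epsilon=t$. For $t\ne0$ the operator $Q_{\epsilon_1}Q_{\epsilon_2}$ is invertible on $V_F$, anticommutes with $g$, and multiplies the Hermitian form by $t^2$. It follows that $K_F(p(t))$ has the same signature on the eigenspace $g=1$ as on the eigenspace $g=-1$, on either side of the light cone.

The eigenspaces of $g$ are orthogonal for $K_F(p(t))$, and gauge vectors along the line can be projected onto them. The derivation of (2.4) therefore applies to each eigenspace separately. Up to a common sign, the signature jumps by $12n$ for $g=1$ and by $4n$ for $g=-1$. These jumps must agree, so $n=0$. This proves (C), with Lorentz covariance weakened to covariance under $g$.

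Now consider a superparticle with the SYM spectrum and a *BRST inner product*. By this we mean a pairing for which $\frac12\langle\Psi,\Omega\Psi\rangle$, restricted to the physical ghost number, is a real supersymmetric action with field equation $\Omega\Psi=0$ and positive physical norm. The supercharges of superspace close exactly, so this action has $k=16$. By (B), or by (C) for several multiplets, *the wave function must have infinitely many components at the physical ghost number itself.*

This conclusion does not depend on the choice of constraints. It excludes every such model whose additional variables are finitely many anticommuting ones, together with finitely many commuting ghosts of positive ghost number.

## 6. *Light-Cone Models.*

It remains to attain the bound in (B). For odd $n$ this is done by $n$ copies of the local action of [10]. For general $n$ we add auxiliary fields to the light-cone multiplet [18]. They are arranged like those of the two-dimensional chiral fermion multiplets discussed in [19].

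Put $p^\pm=E\pm p_9$, with $p^+\ne0$ at $\ell$, and split $\epsilon=(u,v)\in\mathbb R^8\oplus\mathbb R^8$ into eigenspaces of $\gamma^9$. The off-diagonal block $\pi$ of $\not p$ is real and linear in the transverse momentum, with $\pi^T\pi=p_\perp^2$. Completing the square gives

$$\epsilon\!\not p\,\epsilon=p^+|u'|^2+\frac{p^2}{p^+}|v|^2,\qquad u'=u+\frac{\pi v}{p^+}.\tag{6.1}$$

Let $u$ be arbitrary, and restrict $v$ to a subspace of dimension $\min(8,\rho(n))$. By the Hurwitz-Radon theorem there are real $8\times8$ matrices $\sigma_u$ and real $n\times n$ matrices $L_v$ with $\sigma_u^T\sigma_u=|u|^2$ and $L_v^TL_v=|v|^2$. On $(\mathbb C^8\oplus\mathbb C^8)\otimes(\mathbb C^n\oplus\mathbb C^n)$ define

$$K=\begin{pmatrix}1&0\\0&1/p^+\end{pmatrix}\otimes\begin{pmatrix}p^2&0\\0&p^+\end{pmatrix},\tag{6.2}$$

$$Q_\epsilon=\begin{pmatrix}0&\sigma_{u'}^T\\p^+\sigma_{u'}&0\end{pmatrix}\otimes1+\begin{pmatrix}1&0\\0&-1\end{pmatrix}\otimes\begin{pmatrix}0&L_v^T\\ \dfrac{p^2}{p^+}L_v&0\end{pmatrix}.\tag{6.3}$$

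The two terms of (6.3) anticommute, and their squares are the two terms of (6.1). Direct multiplication shows that $KQ_\epsilon$ is real and symmetric. Thus (4.4) holds.

Label the four blocks by $(i,j)$. The blocks $(1,1)$ and $(2,2)$ are bosonic, with kinetic terms $p^2$ and $1$. The blocks $(2,1)$ and $(1,2)$ are fermionic, with kinetic terms $p^2/p^+$ and $p^+$.

To check reality, note that the entries of $Q_\epsilon$ are real and homogeneous in $p$. They have degree one if they map out of $(1,1)$ or into $(2,2)$, and degree zero otherwise. Multiplying all components outside $(1,1)$ by $i$ leaves $K$ unchanged and brings $Q_\epsilon$ to the form of section 4, with real $\alpha_\epsilon$ and $\beta_\epsilon$.

The physical states are the $8n$ bosons $(1,1)$ and the $8n$ fermions $(2,1)$, with positive norm. At $p^2=0$ the second term of (6.3) vanishes on them, and the first gives $n$ copies of the usual light-cone representation. There are $\min(16,8+\rho(n))$ off-shell supersymmetries, which completes the proof of (B).

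The case $n=8$ shows that the covariance assumption in (C) cannot be dropped. These actions contain $1/\partial^+$, and we do not settle whether a local action can exceed nine for even $n$.

## 7. *A Finite Superparticle in an Extended Space.*

We now construct the model (A). Its ingredients have known origins. The matrix $\Delta$ below is the BV operator of linearized SYM extended by constant supersymmetry ghosts [20]. At $p=0$ it is the finite resolution of the pure spinor constraint [4,21]. Making supersymmetry exact by tensoring such data with superfields is the idea of the derived pure spinor formalism [22]. The constraint $\phi\hat\phi=1$ is taken from [2,3]. What we add is a realization of these data by a finite first-class system on the world-line.

The superspace has coordinates $(x^m,\theta^\alpha,\lambda^\alpha,\phi^I)$. Here $\lambda$ is an *unconstrained* commuting spinor, and the 54 coordinates $\phi^I$ are scalars, vectors and spinors. A wave function linear in $\phi$ has components

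$$X=(c,\ \chi^\alpha,\ A^*_m),\qquad Y=(A_m,\ \chi^*_\alpha,\ c^*).$$

The 27 coordinates multiplying $X$ commute, and the 27 multiplying $Y$ anticommute. We assign weights $j_I=0$ to $c$, $j_I=1$ to $A,\chi$, $j_I=2$ to $A^*,\chi^*$, and $j_I=3$ to $c^*$.

Put $v^m=\lambda\gamma^m\lambda$ and $w=\lambda\!\not p\,\lambda$. Define an odd matrix $\Delta=\Delta_++\Delta_-$, where $\Delta_+:X\mapsto Y$ is

$$A_m=p_mc+\lambda\gamma_m\chi,\qquad\chi^*=\not p\,\chi+\not\!A^*\lambda,\qquad c^*=p\cdot A^*,\tag{7.1}$$

and $\Delta_-:Y\mapsto X$ is

$$\begin{aligned}c&=v\cdot A,\\ \chi&=(p\cdot A-\not p\not\!A)\lambda-\lambda(\lambda\chi^*)+\tfrac12\!\not v\,\chi^*,\\ A^*_m&=p^2A_m-p_m\,p\cdot A-\lambda\gamma_m\!\not p\,\chi^*+p_m(\lambda\chi^*)+v_mc^*.\end{aligned}\tag{7.2}$$

At $\lambda=0$ this reduces to an operator $\Delta_0$ consisting of the gauge transformation, the Maxwell and Dirac operators, and the Noether identity. That is, $\Delta_0$ is the BV differential of linearized SYM.

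The property we need is

$$\Delta^2=w.\tag{7.3}$$

Its proof uses the identities

$$\not v\,\lambda=0,\qquad\gamma^m\lambda\,(\lambda\gamma_m\chi)=-\tfrac12\!\not v\,\chi,\qquad\lambda\gamma_m\!\not p\not\!B\lambda=p_m\,v\cdot B-wB_m+v_m\,p\cdot B.\tag{7.4}$$

The first is the ten-dimensional Fierz identity, the second is its derivative, and the third follows from $\lambda\gamma_{mnr}\lambda=0$. We apply $\Delta_-\Delta_+$ to each component of $X$ in turn.

On $c$, we have $A=pc$, and (7.2) immediately gives $(wc,0,0)$.

On $\chi$, we have $A_m=\lambda\gamma_m\chi$ and $\chi^*=\not p\,\chi$. The first line of (7.2) is $\chi\!\not v\,\lambda=0$, and the terms of the third cancel in pairs. The second line is

$$\lambda(\lambda\!\not p\,\chi)+\tfrac12\!\not p\not v\,\chi-\lambda(\lambda\!\not p\,\chi)+\tfrac12\!\not v\not p\,\chi=w\chi.$$

On $A^*=B$, we have $A=0$, $\chi^*=\not\!B\lambda$ and $c^*=p\cdot B$. The first line vanishes. The second is $-\lambda\,v\cdot B+\frac12\!\not v\not\!B\lambda=-\frac12\!\not\!B\not v\,\lambda=0$. The third is $wB_m$, by the last identity of (7.4).

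Thus $\Delta_-\Delta_+=w$. Since $\Delta_\pm$ are square polynomial matrices and $w$ is a nonzero polynomial, $\Delta_+\Delta_-=w$ as well. This proves (7.3).

Denote conjugate momenta by hats. In the quantum theory they are left derivatives, ordered to the right. Put $d=\hat\theta-\not p\,\theta$, so that $(\lambda d)^2=-w$. The superparticle action is the free term

$$S_0=\int d\tau\,\big[p_m\dot x^m-i\dot\theta\hat\theta-i\dot\lambda\hat\lambda-i\dot\phi^I\hat\phi_I\big]\tag{7.5}$$

together with

$$S_1=-\int d\tau\,\big[\Lambda_0\mathcal F+\Lambda_1\mathcal H+\Lambda_2\mathcal J\big].\tag{7.6}$$

The Lagrange multipliers, of which $\Lambda_0$ is anticommuting, impose the constraints

$$\mathcal F=\lambda d+\phi^I\Delta_I{}^J\hat\phi_J,\qquad\mathcal H=\phi^I\hat\phi_I-1,\qquad\mathcal J=\lambda\hat\lambda+\sum_Ij_I\,\phi^I\hat\phi_I.\tag{7.7}$$

As with the pure spinor, no reality condition is placed on the new variables. There is no einbein, and the mass shell will arise from the cohomology.

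The second term of $\mathcal F$ is the odd derivation that acts as $\Delta$ on linear functions of $\phi$. Its square is the derivation extending $\Delta^2$, namely $w\,\phi^I\hat\phi_I$. Moreover, each entry $\Delta_I{}^J$ has degree $1+j_J-j_I$ in $\lambda$. The constraint algebra is therefore

$$\mathcal F^2=w\mathcal H,\qquad[\mathcal J,\mathcal F]=\mathcal F,\qquad[\mathcal H,\mathcal F]=[\mathcal H,\mathcal J]=0.\tag{7.8}$$

The constraints are of first order in the hatted momenta and do not contain $x$, so their Poisson brackets take the same form. They are irreducible: for $\lambda\neq0$ their derivatives with respect to $\hat\theta$, $\hat\lambda$ and $\hat\phi$ are independent on the constraint surface. They are also Lorentz scalars, and they commute, in the graded sense, with the sixteen supercharges $Q=\hat\theta+\not p\,\theta$.

We introduce one commuting ghost $\kappa$ and two anticommuting ghosts $\zeta_1,\zeta_2$, each of ghost number one. The complete BRST operator is

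$$\Omega=\kappa\mathcal F+\zeta_1\mathcal H+\zeta_2(\mathcal J-\kappa\hat\kappa)-\kappa^2w\,\hat\zeta_1.\tag{7.9}$$

The operator $\mathcal J-\kappa\hat\kappa$ commutes with $\kappa\mathcal F$ and with $\kappa^2w$. Hence $\Omega^2=\kappa^2(\mathcal F^2-w\mathcal H)=0$. In the gauge $\Lambda_i=0$ the action is free.

Wave functions are polynomial in every variable except $x$. They may be smooth functions of $x$, or plane waves of any momentum, including zero. We have

$$\{\Omega,\hat\zeta_1\}=\mathcal H,\qquad\{\Omega,\hat\zeta_2\}=\mathcal J-\kappa\hat\kappa.$$

Both operators are diagonal with integer eigenvalues, so they generate $U(1)$ groups, and all cohomology lies in their common kernel. The *relative* complex is, as usual, the part of this kernel that is independent of $\zeta_1$ and $\zeta_2$.

A state in the common kernel is linear in $\phi$, and its power of $\kappa$ is fixed by $\mathcal J$. We may therefore suppress $\kappa$ and write

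$$\Omega=\lambda\hat\theta+\Delta_0+\Omega',\qquad\Omega'=-\lambda\!\not p\,\theta+(\Delta-\Delta_0)-w\hat\zeta_1.\tag{7.10}$$

Let $\nu$ be the total degree in $\lambda$ and $\theta$. The first two terms of $\Omega$ preserve $\nu$, and $\Omega'$ raises it. Evaluation at $\lambda=\theta=0$ is a surjective map that intertwines $\Omega$ with $\Delta_0$. Its kernel consists of the states with $\nu>0$. On this kernel,

$$\{\Omega,\theta\hat\lambda\}=\nu+(\text{terms raising }\nu).\tag{7.11}$$

At fixed ghost number $\nu$ is bounded. The right-hand side of (7.11) is thus triangular with nonzero diagonal, and so invertible. It also commutes with $\Omega$, so every closed state in the kernel is exact there. Evaluation therefore induces isomorphisms

$$H_{\rm rel}(\Omega)\cong H(\Delta_0),\qquad H(\Omega)\cong H(\Delta_0)\otimes\Lambda[\zeta_1,\zeta_2].\tag{7.12}$$

The second formula differs from the first only by the zero modes of the two $U(1)$ ghosts. At relative ghost number one we obtain the solutions of the Maxwell and Dirac equations modulo gauge transformations. At the other ghost numbers we obtain precisely the ghost and antifield classes of SYM.

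It remains to identify the supersymmetry. Expand a closed relative state as $\Psi=\Psi_0+\theta^\alpha\Psi_\alpha+\lambda^\alpha\Psi'_\alpha+\cdots$, and let $\Delta_1(\lambda)$ be the part of $\Delta$ linear in $\lambda$. The term of $\Omega\Psi=0$ that is linear in $\lambda$ and free of $\theta$ reads

$$\lambda^\alpha\Psi_\alpha=-\Delta_1(\lambda)\Psi_0-\Delta_0\,\lambda^\alpha\Psi'_\alpha.$$

Evaluation sends $\epsilon Q\,\Psi$ to $\epsilon^\alpha\Psi_\alpha$. Hence $\epsilon Q$ acts on the cohomology as $-\Delta_1(\epsilon)$, which gives

$$\delta A_m=-\epsilon\gamma_m\chi,\qquad\delta\chi=\gamma^{mn}p_mA_n\,\epsilon.$$

These are the linearized SYM transformations, and (A) is proved.

The model has sixteen supersymmetries and finitely many components at each ghost number. By section 5, it cannot have a BRST inner product on these states. The models of section 6 instead keep the action and the finiteness, and lose supersymmetries. For one vector multiplet, finiteness, an action and more than nine off-shell supersymmetries cannot be had together.

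Other formulations keep the action and give up one of our hypotheses. Harmonic variables and non-minimal pure spinors [23] bring infinitely many components, while off-shell central charges [24] change the algebra (4.3). We have not considered these here, nor interactions for the model (7.5)–(7.6).

## REFERENCES

1. R. Casalbuoni, Phys. Lett. **B62** (1976) 49; L. Brink and J. H. Schwarz, Phys. Lett. **B100** (1981) 310.
2. J.-L. Vázquez-Bello, *The Search for Zoo-perparticles*, preprint QMW-PH-92-13 (1992).
3. C. M. Hull and J.-L. Vázquez-Bello, *Particles, Superparticles and Super Yang-Mills*, hep-th/9308022.
4. N. Berkovits, *Covariant Quantization of the Superparticle Using Pure Spinors*, hep-th/0105050.
5. M. Chesterman, hep-th/0212261; N. Berkovits and N. Nekrasov, hep-th/0503075.
6. P. A. Grassi, G. Policastro, M. Porrati and P. van Nieuwenhuizen, hep-th/0112242; P. A. Grassi, G. Policastro and P. van Nieuwenhuizen, hep-th/0202123.
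7. Y. Aisaka and Y. Kazama, hep-th/0212316.
8. W. Siegel and M. Roček, Phys. Lett. **B105** (1981) 275.
9. V. O. Rivelles and J. G. Taylor, Phys. Lett. **B121** (1983) 37.
10. N. Berkovits, Phys. Lett. **B318** (1993) 104, hep-th/9308128.
11. J. M. Evans, hep-th/9404190; L. Baulieu, N. Berkovits, G. Bossard and A. Martin, arXiv:0705.2002.
12. O. Hulík and P. A. Grassi, *Auxiliary Fields from the BV Master Action*, arXiv:2612.35896.
13. J. Robbin and D. Salamon, Bull. London Math. Soc. **27** (1995) 1.
14. J. Radon, Abh. Math. Sem. Hamburg **1** (1922) 1; M. F. Atiyah, R. Bott and A. Shapiro, Topology **3**, Suppl. 1 (1964) 3.
15. S. J. Gates Jr. and L. Rana, Phys. Lett. **B352** (1995) 50; A. Pashnev and F. Toppan, hep-th/0010135.
16. G. Bossard, P. S. Howe and K. S. Stelle, arXiv:0901.4661.
17. P. S. Howe, H. Nicolai and A. Van Proeyen, Phys. Lett. **B112** (1982) 446.
18. L. Brink, M. B. Green and J. H. Schwarz, Nucl. Phys. **B223** (1983) 125.
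19. A. Galperin and E. Sokatchev, hep-th/9412032.
20. L. Baulieu, M. Bellon, S. Ouvry and J.-C. Wallet, Phys. Lett. **B252** (1990) 387.
21. R. Eager, F. Hahner, I. Saberi and B. R. Williams, arXiv:2111.01162.
22. C. Elliott, F. Hahner and I. Saberi, arXiv:2205.14133.
23. E. Sokatchev, Phys. Lett. **B169** (1986) 209; N. Berkovits, hep-th/0509120.
24. M. F. Sohnius, K. S. Stelle and P. C. West, Nucl. Phys. **B173** (1980) 127.
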